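# Optimal decompositions of sparse random graphs into cycles and edges

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $f(G)$ be the least number of cycles and single edges that partition $E(G)$. Write $\operatorname{odd}(G)$ for the number of odd-degree vertices, and $\Delta=\Delta(G)$.

**Previous results.** The Erdős–Gallai conjecture $f(G)=O(n)$ was proved for random graphs by Conlon, Fox and Sudakov [4], and recently for all graphs by OpenAI [21] and Kim [14]. The sharpest results I know for $G\sim G(n,p)$ are the following.

- Korándi, Krivelevich and Sudakov [16] proved that if $np/\log\log n\to\infty$, then whp $f(G)=\operatorname{odd}(G)/2+np/2+o(n)$. They asked about smaller $p$ and about the error term.
- Glock, Kühn and Osthus [12] proved that for *constant* $p\in(0,1)$, whp $G$ decomposes into $\lfloor\Delta/2\rfloor$ cycles and a matching. They asked for exact results when $p=o(1)$, for this problem and for path decompositions.

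The path question was settled by Lin and Yang [19]. Optimal Hamilton *covers*, in which edges may be reused, are also known [5, 7, 13].

**New results.** We determine $f(G(n,p))$ exactly whenever $np\to\infty$. A graph is *even* if all its degrees are even. A *join* of $G$ is an edge set $J$ such that $G-J$ is even. Let $\tau(G)$ be the least size of a join, and put
$$\varphi(J)=|J|+\Delta(G-J)/2.$$
The single edges of any decomposition form a join, so $f(G)\ge\min_J\varphi(J)$. Also $|J|=\operatorname{odd}(G)/2+\sum_v\lfloor d_J(v)/2\rfloor$. Hence, for any vertex $v$ of maximum degree,
$$\varphi(J)\ \ge\ |J|-\lfloor d_J(v)/2\rfloor+\lfloor\Delta/2\rfloor\ \ge\ \operatorname{odd}(G)/2+\lfloor\Delta/2\rfloor.\tag{1}$$

**Theorem 1.** *Let $np\to\infty$ and $G\sim G(n,p)$. The following hold whp.*

**(a)** *$f(G)=\min_J\varphi(J)$. In particular $\tau(G)\le f(G)\le\tau(G)+\lfloor\Delta/2\rfloor$. Moreover, $\tau(G)=\operatorname{odd}(G)/2+o(n)$.*

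**(b)** *If $np/\log\log n\to\infty$, then*
$$f(G)=\tau(G)+\lfloor\Delta/2\rfloor.$$

**(c)** *If $np-2\log n\to\infty$ and $n(1-p)\to\infty$, then $G$ decomposes into $\lfloor\Delta/2\rfloor$ cycles and a matching of size $\operatorname{odd}(G)/2$. If $np-2\log n\to-\infty$, then $G$ has no decomposition into cycles and a matching.*

Part (b) removes the error term of [16] in the entire range of that paper. Part (a) extends the range to $np\to\infty$. Part (c) answers the cycle question of [12], down to the sharp threshold. We do not treat bounded $np$.

**Method.** The main new tool is a bounded-degree absorber (Lemma 6). Its union with *any* family of disjoint cycles on a prescribed linear-sized set decomposes into 601 cycles.

Several ingredients come from earlier work. Reserving a robustly decomposable graph is an idea of Kühn and Osthus [18]. We embed with the Friedman–Pippenger method with rollback [8, 10, 20], break cycles with independent transversals as in [1], and build linear forests from vertex partitions as in [9]. As in [5, 7, 13], we exploit the fact that few vertices have degree close to $\Delta$.

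**Standard tools.** A *cycle system* is a possibly empty union of vertex-disjoint cycles. Besides Chernoff-type bounds, the local lemma, and the theorems of Hall, Tutte, Vizing and Dirac, we use the following.

- (Petersen) An even graph of maximum degree at most $2q$ decomposes into $q$ cycle systems.
- (Nash-Williams, Tutte) A $2L$-edge-connected graph has $L$ edge-disjoint spanning trees.
- (Galvin [11]) A bipartite multigraph of maximum degree $q$ can be properly edge-coloured from any lists of size $q$.
- (Independent transversals [1, 2]) In a graph of maximum degree $q\ge1$, any disjoint vertex sets of size at least $25q$ have an independent transversal.

## 2. A deterministic theorem and its tools

Let $|V|=n$ and $D=D(n)\to\infty$. All $o(\cdot)$ terms are uniform over vertices, sets and indices. We write $e(X,Y)$ for the number of adjacent ordered pairs in $X\times Y$, and $N(X)$ for the set of all vertices with a neighbour in $X$.

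A graph $\Gamma$ on $V$ is *$D$-sparse* if
$$e_\Gamma(X,Y)\le D|X||Y|/n+o(D)(|X|+|Y|)\qquad\text{for all }X,Y\subseteq V.$$
It is *$D$-uniform* if, in addition, all its degrees are $(1+o(1))D$. Given such a $\Gamma$, a set $Z\subseteq V$ is *negligible* if every vertex has $o(D)$ $\Gamma$-neighbours in $Z$. Double counting then gives $|Z|=o(n)$.

For a set $B$ disjoint from $V$, a *$B$-forest* is a possibly empty union of vertex-disjoint paths, each with its ends in $V$ and its nonempty interior in $B$.

**Theorem 2.** *Fix $\varepsilon\in(0,1]$. Let $H$ be an even graph on $V\cup B$, let $\Gamma\subseteq H[V]$ be $D$-uniform on $V$, and let $k$ be an integer with*
$$(1+\varepsilon)\Delta(H[V])\le 2k=O(D).$$
*Suppose the edges of $H$ meeting $B$ are partitioned into $B$-forests $Q_1,\dots,Q_k$, whose sets of ends $Z_1,\dots,Z_k$ satisfy:*

1. *every $Z_i$ is negligible, and every vertex lies in $o(D)$ of the $Z_i$;*
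2. *the $Z_i$ with $i\le\varepsilon k$ are pairwise disjoint, and their union is negligible.*

*Then, for large $n$, $H$ decomposes into at most $k$ cycles.*

For example, taking $B=\emptyset$ shows that every $(n,D,\lambda)$-graph with $D$ even and $\lambda=o(D)$ decomposes into $(1+o(1))D/2$ cycles. This complements the packing and covering results of [6].

**Lemma 3.** *Let $\Gamma$ be $D$-uniform.*

**(a)** *Fix $P$ and a bounded number of graphs on $V$ of maximum degree $O(D)$. There is a partition of $V$ into $P$ classes of size $(1+o(1))n/P$ which is* balanced *for these graphs: in each of them, every vertex $v$ has $\deg(v)/P+o(D)$ neighbours in each class.*

**(b)** *For fixed $\gamma\in(0,1)$, $\Gamma$ has a $\gamma D$-uniform spanning subgraph.*

*Proof.* In (a), add $\Gamma$ to the given graphs and assign vertices to classes at random. In (b), keep each edge with probability $\gamma$. For each vertex, consider the event that one of its relevant degrees deviates from its mean by more than $D^{2/3}$. This event has probability $e^{-\Omega(D^{1/3})}$ and depends on $O(D^2)$ others. By the local lemma, all these events are avoided with probability at least $(1-D^{-3})^n\ge e^{-n}$. The class sizes in (a) follow by double counting edges of $\Gamma$.

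In (b), the probability that some pair $X,Y$ retains more than $\gamma e_\Gamma(X,Y)+D^{2/3}n$ adjacent pairs is at most $4^ne^{-\Omega(D^{1/3}n)}<e^{-n}$. So we can avoid this too, which gives sparseness when $|X|+|Y|\ge D^{-1/6}n$. For smaller sets, $e_\Gamma(X,Y)$ is already $o(D)(|X|+|Y|)$. ∎

Call $U\subseteq V$ a *workspace* in a graph on $V$ if
$$|N(X)\cap U|\ge\min\{100|X|,\,0.99|U|\}\qquad\text{for all }X\subseteq V.$$

**Lemma 4.** *Let $|U|=\Omega(n)$. If every vertex of a $D$-sparse graph has at least $0.999D|U|/n$ neighbours in $U$, then $U$ is a workspace.*

*Proof.* Let $Y=N(X)\cap U$, and suppose $|Y|<100|X|$. Then
$$0.999D|U||X|/n\le e(X,Y)\le D|X||Y|/n+o(D)|X|,$$
so $|Y|\ge0.99|U|$. ∎

We will build paths, called *wires*, with pairwise disjoint interiors in a workspace $U$. Let $u=|U|$ be large and put $m=\lfloor u/100\rfloor+1$. Let $W\subseteq U$ be the set of interior vertices used so far. Every vertex starts with 20 *ports*. A wire consumes one port at each end and at most one at each interior vertex. The ends of a new wire must lie outside $U\setminus W$, and its interior is taken from $U\setminus W$.

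**Lemma 5.** *Starting from $W=\emptyset$, the following operations can be performed in any order as long as $|W|\le u/3$.*

- **Connect.** *Given two disjoint sets of $s$ unused ports, where $1\le s\le m$, join some port of the first set to some port of the second by a wire. The wire has between $2\log_2(m/s)$ and $2\log_2(4m/s)$ interior vertices.*
- **Close.** *Given $t$ vertex-disjoint paths avoiding $U\setminus W$, where $1\le t\le u/100$, with an unused port at each end, join them by wires into one cycle. This uses at most $2t\log_2(eu/t)\le u/6$ vertices of $U$.*

We only apply Connect when no vertex has ports in both sets.

*Proof.* Let $c(x)\le20$ be the number of unused ports at $x$. The function
$$\sigma(X)=|N(X)\cap(U\setminus W)|-\sum_{x\in X}c(x)$$
is submodular. We maintain $\sigma(X)\ge0$ for all $|X|\le2m$, which holds initially.

Suppose $|W|\le u/2$ and $c(x)\ge1$. We show that we can *grow a leaf* at $x$, that is, move a neighbour $y\in U\setminus W$ of $x$ into $W$ and decrease $c(x)$ by one.

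Call $X$ *tight* if $|X|\le2m$ and $\sigma(X)=0$. If $m\le|X|\le2m$, then $\sigma(X)\ge0.49u-40m>0$. So tight sets have size less than $m$, and by submodularity they are closed under unions. Let $X^*$ be the union of all tight sets avoiding $x$. Since $\sigma(X^*\cup\{x\})\ge0$, the vertex $x$ has a neighbour $y\in U\setminus W$ outside $N(X^*)$. This choice of $y$ preserves the invariant. Deleting a grown leaf and returning its parent's port also preserves it.

For Connect, let $j=\lceil\log_2(m/s)\rceil$. From each of the $2s$ ports, grow a leaf and then a complete binary tree of depth $j$ rooted at that leaf. This uses fewer than $8m$ vertices. Each side has at least $m$ leaves, so by the workspace property an edge joins the two sides. Keep the resulting path, which has $2(j+1)$ interior vertices, and delete everything else leaf by leaf.

For Close, when $j\ge2$ paths remain, apply Connect to two groups of $\lfloor j/2\rfloor$ paths, using one end of each. When $j=1$, connect the two ends. The total cost is at most $\sum_{j\le t}2\log_2(u/j)\le2t\log_2(eu/t)$. ∎

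## 3. The absorber

**Lemma 6.** *There is an absolute constant $\beta>0$ with the following property. Let $U$ be a workspace of size $(1/2+o(1))n$ in a graph $\Gamma$ on $V$, and let $T\subseteq V\setminus U$ with $|T|\le\beta n$. Let $Q_1,\dots,Q_{601}$ be edge-disjoint $B$-forests whose sets of ends are disjoint subsets of $V\setminus(U\cup T)$ of size $o(n)$.*

*Then there is an even graph $A$ with $\bigcup Q_i\subseteq A\subseteq\Gamma\cup\bigcup Q_i$ such that:*

- *$A$ has no edge inside $T$, and has degree at most 20 at every vertex of $V$;*
- *for every cycle system $F$ with $V(F)\subseteq T$, the graph $A\cup F$ decomposes into 601 cycles.*

The absorber is a binary tree of gadgets. Each gadget cuts the cycles it receives and reroutes them through a smaller vertex set. It then passes these cycles, and the cycles formed by its own unused edges, to its two children. After $O(\log\log n)$ levels, every cycle contains one of only $O(n/\log^2n)$ wires. There we can afford switches that merge all cycles of the same colour.

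*Proof.* Put $g=10^6$. Implicit constants may depend on $g$ but not on $\beta$. Enlarge $T$, avoiding $U$ and the forests, so that $|T|=\lfloor\beta n\rfloor$. A *new* vertex is a previously unused vertex of $V\setminus(U\cup T)$ outside the forests.

### Step 1. The gadgets

Take a complete binary tree of depth $\lceil10\log\log n\rceil$. Each node $\nu$ has a set of *terminals*. Each terminal has a list of two or six colours from $[600]$, with repetitions allowed. Let $I_\nu$ be the set of colours in these lists. We will have $|I_\nu|\le6$. The gadget $A_\nu$ consists of:

- for each $a\in I_\nu$, a *ring* $R_{\nu,a}$, which is a cycle of wires through new vertices, called *ring vertices*;
- for each occurrence of $a$ in the list of a terminal $x$, a wire from $x$ to a ring vertex of $R_{\nu,a}$, called a *connector*.

Each node also has a vertex set $Y_\nu$ of even size, and a family of paths called *links*, with ends in $Y_\nu$.

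*The root.* The terminal set is $T$, and every list is $(1,1)$. The ring has $|T|$ ring vertices. The first connectors of the terminals match $T$ to the ring vertices, and so do the second connectors. The set $Y_\nu$ consists of $2g$ consecutive interior vertices of each wire of this gadget. The links are the edges between consecutive such vertices.

*Other nodes.* The number $N_a$ of occurrences of a colour $a$ will be even. The ring $R_{\nu,a}$ has $2\lceil N_a/20\rceil+2$ ring vertices. Each receives a prescribed even number of connectors, at most 10. The set $Y_\nu$ consists of all ring vertices of the gadget. A link is either a ring wire or a path formed by two connectors at a common terminal.

*Palettes and children.* Treat the nodes in breadth-first order. Give $\nu$ a *palette* $\Pi_\nu$ of six colours. Choose it disjoint from $I_\nu$, and from $I_\kappa\cup\Pi_\kappa$ for every earlier node $\kappa$ within distance 4 of $\nu$. There are at most 45 such nodes, so 600 colours suffice.

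Both children of $\nu$ have terminal set $Y_\nu$. In the first child, every list is $\Pi_\nu$. In the second child, a ring vertex of $R_{\nu,a}$ has list $(a,a)$. If $\nu$ is the root, all lists in the second child are $(1,1)$.

The *skeleton* $\Sigma$ is the multigraph on $\bigcup Y_\nu$ whose edges are the links of the root and the wires of all other gadgets. Its degrees are at most $2+10+6+2=20$, so there are enough ports.

Let $y_i$ be the total size of the sets $Y_\nu$ at depth $i$. Then $y_0=6g|T|$ and $y_{i+1}\le0.8y_i+24\cdot2^{i+1}$. The depth is $O(\log\log n)$, so the gadgets at depth $i$ have $O(0.8^i\beta n)$ wires and new vertices in total.

### Step 2. Embedding the gadgets

We embed the root first, and work in batches. A batch is a ring, or the set of connectors to a non-root ring, or one of the two matchings at the root.

At any time, a batch has $s$ left ports and $s$ right ports remaining. For connectors, these are the ports at terminals and at ring vertices respectively. For a ring, they are at the last and first vertices of its $s$ current paths, which start as single vertices. At the root we simply apply Connect repeatedly, never joining the two ends of one path until the last step.

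At other nodes we also avoid short cycles in $\Sigma$. Say that a left and a right port *clash* if they are within distance $8g$ in the current skeleton, or belong to the same path of the ring under construction. Each port clashes with at most $C=O(1)$ others.

While $s\ge2C$, choose $\lfloor s/(2C)\rfloor$ left ports and equally many right ports clashing with none of them, and apply Connect. Complete the batch with fewer than $2C$ further wires between prescribed ports, and call these wires *exceptional*. Considering the last edge added to a cycle gives:

> **(G)** Every cycle of $\Sigma$ of length at most $8g$ contains an exceptional wire.

A batch of $N$ wires uses $O(N\log(eu/N))$ vertices of $U$, and there are at most $12\cdot2^i$ batches at depth $i$. By concavity, the total number of vertices used is
$$\sum_iO\big(0.8^i\beta n\,(i+\log(1/\beta))\big)=O(\beta n\log(1/\beta)).$$
For small $\beta$ this is less than $u/4$, and there are enough new vertices. Every use of Connect has $s=O(\beta n)$, so for small $\beta$ every wire has at least $2g+1200$ interior vertices.

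Call a gadget wire *final* if it belongs to a leaf gadget, or if it contains an end of an exceptional wire. In particular, exceptional wires are final. There are $O(n/\log^2n)$ final wires.

### Step 3. Rerouting

**Claim.** *For every cycle system $F$ on $T$, the edges of $F\cup\bigcup A_\nu$ can be coloured from $[600]$ so that each colour class is a cycle system, and every monochromatic cycle contains a final wire.*

Colour $F$ with colour 1 and assign its cycles to the root. We process the nodes in breadth-first order, keeping every colour class a cycle system. A cycle that contains a final wire is set aside and never changed again. We maintain the following invariant.

> **(I)** A cycle of colour $a$ assigned to a child of $\mu$ contains $g$ edge-disjoint links of $\mu$, whose ends have $a$ in their lists at that child.

*Choosing cuts.* At a node $\nu$, we choose a path, called a *cut*, in each assigned cycle. At the root, a cut is any edge of the cycle.

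Elsewhere, we choose one of the $g$ links given by (I), so that different cuts are at distance at least 3 in $\Sigma$. The candidate links are edge-disjoint, and each is within distance 2 of at most $3\cdot421\cdot20<g/25$ others. So an independent transversal provides the cuts.

For each end of a cut of colour $a$, call its first connector to $R_{\nu,a}$ *active*. We check that active connectors end at distinct ring vertices. At the root this holds by construction. Elsewhere, it holds for different cuts because they are at distance at least 3. An assigned cycle contains no final wire, so neither its cut nor the connectors at the ends of the cut involve an exceptional wire. Hence (G) gives the assertion for the two ends of one cut.

*Recolouring.* Uncolour the cuts. For each $a\in I_\nu$, the active connectors divide $R_{\nu,a}$ into an even number of segments. Give colour $a$ to these connectors and to alternate segments. If there are no such connectors, leave the ring uncoloured. Colour $a$ is again a cycle system, because the added paths are disjoint and meet earlier gadgets only at the ends of the cuts.

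Let $L_\nu$ consist of the cuts and the uncoloured part of $A_\nu$. The gadget $A_\nu$ is even. Each ring vertex has lost zero or two edges, and each end of a cut has lost one edge and gained one. Thus $L_\nu$ is even, and its maximum degree is at most 12. Decompose it into six cycle systems and colour them with $\Pi_\nu$.

No other edge with a colour in $\Pi_\nu$ meets $L_\nu$. This is clear at the root. Otherwise, $L_\nu$ lies in the gadgets of $\nu$ and its parent. Counting $F$ as part of the root gadget, these meet only gadgets within distance 3 of $\nu$. The edges of a gadget are coloured only by its own node and that node's children. Such nodes $\kappa$ are within distance 4 of $\nu$, and use only colours in $I_\kappa\cup\Pi_\kappa$. So all colour classes remain cycle systems.

*Passing cycles on.* Every newly created cycle contains a whole wire of $A_\nu$. If $\nu$ is a leaf, all of them are therefore set aside. Otherwise, among those not set aside, assign the cycles coloured from $\Pi_\nu$ to the first child, and those coloured from $I_\nu$ to the second.

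It remains to check (I). If $\nu$ is the root, each of its wires contains $2g-1$ links. So suppose that $\nu$ is not the root.

Consider a cycle of colour $a\in I_\nu$ with no final wire. Replace each arc inherited from an old cycle by that cycle's cut. This gives a cycle of $\Sigma$ with no exceptional wire, so its length exceeds $8g$. Each cut with its two connectors contributes at most four edges of $\Sigma$, and is followed by a ring wire. Hence the cycle contains at least $g$ wires of $R_{\nu,a}$, as required.

A cycle coloured from $\Pi_\nu$ with no final wire is itself a cycle of $\Sigma$ of length more than $8g$. Split it at its vertices in $Y_\nu$. Each piece is either a link of $\nu$, or consists of a connector, a cut and a connector. Pieces have length at most 4, so there are more than $2g$ of them. Two pieces of the second kind cannot be consecutive, since cuts are at distance at least 3. So at least $g$ pieces are links. This proves (I) and the Claim.

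### Step 4. Merging

In the interior of every final wire, fix 600 disjoint edges avoiding $\bigcup Y_\nu$, and label them $1,\dots,600$. For each labelled edge $xy$, take new vertices $w,z$ and build wires $xw$, $wy$, $yz$ and $wz$. Each wire costs $O(\log n)$ vertices, so the total cost is $o(n)$.

For each $a\le600$, use Close to form a cycle $C_a$ from the paths of $Q_a$ and all wires $wz$ belonging to edges labelled $a$. Similarly, form $C_{601}$ from $Q_{601}$ and all the paths $x\,w\,y\,z$. This costs a further $o(n)$ vertices. Put
$$A=\bigcup_\nu A_\nu\ \cup\ \bigcup_{a\le601}C_a.$$
This graph is even, has the required degrees, and has no edge inside $T$.

Given $F$, take the colouring from the Claim. For $a\le600$, the cycle $C_a$ is vertex-disjoint from $F\cup\bigcup A_\nu$. On each cycle of colour $a$, choose an edge $xy$ labelled $a$. Replace $xy$ and the wire $wz$ of $C_a$ by the wires $xw$ and $yz$. This merges the cycle into $C_a$. In $C_{601}$, replace the path $x\,w\,y\,z$ by $x\,y\,w\,z$. Every edge is still used exactly once, and at the end exactly 601 cycles remain. ∎

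## 4. Proof of Theorem 2

Write $\Delta_0=\Delta(H[V])$, and fix $C_0$ with $2k\le C_0D$. Fix an even integer $L\ge\max\{4,3/\beta\}$, and put
$$\gamma=10^{-7}\varepsilon/L^2,\qquad\eta=10^{-4}\gamma/L.$$
Then fix a sufficiently large prime $P$, and after that a sufficiently large integer $R$. By Lemma 3, take a $\gamma D$-uniform *reservoir* $\Gamma_1\subseteq\Gamma$, and a partition $V_1,\dots,V_L$ of $V$ balanced for $\Gamma$ and $\Gamma_1$.

### Step 1. Reserving absorbers

For each pair $\{a,b\}\subseteq[L]$ we will build $\lceil\gamma D\rceil$ absorbers. Give each absorber its own 601 indices $i\le\varepsilon k$. This uses at most $601L^2\gamma D\le\varepsilon k/4$ indices. Let $Z$ be the union of the corresponding sets $Z_i$.

Each vertex of $Z$ is associated with exactly one absorber. Move it to a class outside that absorber's pair. Also choose $r\in V\setminus Z$ and remove it from its class. Since $Z$ is negligible, the classes remain balanced. Put $T_{ab}=V_a\cup V_b\cup\{r\}$.

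Build the absorbers one at a time using Lemma 6. For the pair $\{a,b\}$, take $T=T_{ab}$, and let $U$ be the union of $L/2$ other classes with $Z$ removed. Work in $\Gamma-\Gamma_1$ with the earlier absorbers deleted. At most $(\gamma+20L^2\gamma+o(1))D$ edges of $\Gamma$ are missing at each vertex, so $U$ is a workspace by Lemma 4.

### Step 2. Covering almost all edges

Let $H_1$ be $H[V]$ with $\Gamma_1$ and the absorbers deleted. By Vizing's theorem, split $H_1$ into $R$ *slices* of maximum degree at most $\Delta_0/R+2$.

At least $(1+\varepsilon/2)\Delta_0/2$ indices remain. Divide them as evenly as possible into $R(P-1)/2$ groups, with $(P-1)/2$ groups for each slice. The size $q$ of any group satisfies
$$(1+\varepsilon/2)\frac{\Delta_0}{RP}\le q\le\frac{2C_0D}{RP}.$$

We treat the slices in turn. We will show that each slice uses at most $\eta D/R$ reservoir edges at any vertex.

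For the current slice, take a fresh partition $(X_j)_{j\in\mathbb Z_P}$ of $V$, balanced for the slice and for the currently unused reservoir. Label its groups by $s=1,\dots,(P-1)/2$. For group $s$, put
$$U_s=X_{2s}\cup X_{3s}\cup\dots\cup X_{201s},$$
and call $X_s\cup X_{202s}$ the *boundary*. Each vertex lies in $U_s$ or the boundary for at most 202 values of $s$.

*Linear forests.* Take the slice edges between $X_j$ and $X_{j+s}$, over all $j$, that avoid $U_s$. Orient them from $X_j$ to $X_{j+s}$. The resulting digraph is acyclic. Its in- and outdegrees are at most $\Delta_0/(RP)+o(D)$, and they differ by $o(D)$ at each vertex outside the boundary.

Let $z=o(D)$ bound the number of sets $Z_i$ containing any one vertex. Form a bipartite graph with an edge $v^+w^-$ for each arc $vw$. For each $v\notin U_s$, add parallel edges $v^+v^-$ until the larger of the degrees of $v^+$ and $v^-$ is $q-2z$.

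Allow an arc $vw$ all indices $i$ of the group with $v,w\notin Z_i$. Allow an added edge all indices of the group. Galvin's theorem gives a proper colouring from these lists. The arcs of colour $i$ form a linear forest $F_i$ avoiding $U_s\cup Z_i$, from which we discard isolated vertices.

A vertex $v$ is an end of $F_i$ only if $i$ appears at exactly one of $v^+$ and $v^-$. For $v$ outside the boundary, this happens for $o(D)$ indices. By averaging, all but $o(D)$ of the forests have $o(n)$ ends outside the boundary. Replace the other forests by empty ones.

Now $F_i\cup Q_i$ is a linear forest. It avoids $U=U_s\setminus Z_i$, and has at most $(1+o(1))n/P\le|U|/100$ paths.

*Closing the forests.* Treat the indices one at a time. Earlier indices of the current slice have used at most $2C_0D/R$ reservoir edges at each vertex. So every vertex has at least
$$\frac{200}{P}(\gamma-\eta)D-\frac{2C_0D}{R}-o(D)\ \ge\ 0.999\,\gamma D\,\frac{|U|}{n}$$
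unused reservoir edges to $U$. By Lemmas 4 and 5, applied afresh to the unused reservoir, we can close $F_i\cup Q_i$ into one cycle whenever it is nonempty.

For this slice, a vertex uses at most $2q$ reservoir edges in each of at most 202 groups, and $o(D)$ in each other group. The total is at most $808C_0D/(RP)+o(D)\le\eta D/R$, as promised.

Apart from edges of discarded forests, a slice edge at $v$ is left uncovered only if it lies inside a class, or belongs to one of the at most 202 groups for which $v$ is in $U_s$ or the boundary. So at most $405\Delta_0/P+o(D)$ edges of $H_1$ remain at each vertex.

### Step 3. Absorbing the rest

Let $H_2$ be $H$ with the absorbers and the cycles of Step 2 deleted. It is an even graph on $V$ with maximum degree at most $2\gamma D$. It contains the unused reservoir, which has lost at most $\eta D$ edges at each vertex.

By Lemma 4, each $V_a$ is a workspace in the unused reservoir, even after any $2L$ further edges are deleted. A workspace induces a connected graph, and every vertex has a neighbour in it. Hence $H_2[V_a\cup\{r\}]$ is $2L$-edge-connected. Choose edge-disjoint spanning trees $S_{a,b}$ in it, one for each $b\ne a$.

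For each pair $\{a,b\}$, start with the edges of $H_2$ between $V_a$ and $V_b$. Add edges of $S_{a,b}$ and $S_{b,a}$, working from the leaves towards $r$, so that all degrees in $V_a\cup V_b$ become even. The degree of $r$ is then even too.

The edges left over lie inside the sets $V_a\cup\{r\}$. For each $a$ they have even degree at every vertex of $V_a$, and hence also at $r$. Add them to the graph of any one pair containing $a$.

We have partitioned $H_2$ into even graphs on the sets $T_{ab}$. Each decomposes into $\lceil\gamma D\rceil$ cycle systems, and we give one to each absorber of the pair. By Lemma 6, this decomposes $H$ into cycles, with at most one cycle for each index in $[k]$. ∎

## 5. Proof of Theorem 1

Put $d=np$. Call a vertex *odd* if it has odd degree in $G$. We use the following parity observation, as in [16].

> **(P)** Let $N$ and $N'$ be disjoint vertex sets with $|N'|\ge n/2$. Condition on all pairs except those between $N$ and $N'$. Then the vertices of $N$ are odd independently, each with probability $\frac12+O(|1-2p|^{n/2})$.

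We also use a standard second moment fact (see [3, Chapter 3]). Suppose $p(1+y/d)^2\to0$. If the expected number of vertices of degree exactly $y$, or of degree at least $y$, tends to infinity, then whp that number is asymptotic to its expectation.

**Lemma 7.** *If $D\to\infty$, then whp $G'\sim G(n,D/n)$ is $D$-sparse, and $G'[T]$ has a perfect matching for every set $T$ of even size with $\delta(G'[T])\ge D/200$.*

*Proof.* Fix $\xi>0$. There are at most $(2en/s)^s$ pairs $X,Y$ with $|X|+|Y|=s$. For each, $e(X,Y)$ is a sum of independent variables in $[0,2]$, with mean at most $D|X||Y|/n\le Ds^2/(4n)$. By Bennett's inequality, it exceeds its mean by $\xi Ds$ with probability at most $(1+4\xi n/s)^{-\xi Ds/4}$. A union bound proves sparseness. Another union bound shows that any two disjoint sets of size at least $D^{-1/3}n$ are joined by an edge.

Let $T\neq\emptyset$ be as stated. As in Lemma 4, every $Y\subseteq T$ satisfies $|N(Y)\cap T|\ge\min\{100|Y|,n/300\}$. In particular $|T|\ge n/300$.

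If there is no perfect matching, Tutte's theorem gives $X\subseteq T$ such that $G'[T]-X$ has at least $|X|+2$ components. Since large sets are joined, $|X|=o(n)$, and the union $Y$ of all components but the largest has size $o(n)$. But $|Y|>|X|$ and $N(Y)\cap T\subseteq X\cup Y$, which contradicts the expansion of $Y$. ∎

By passing to subsequences, it suffices to treat the following three ranges.

### 5.1. The range $d\to\infty$, $d=O(\log n)$

Choose $\xi\to0$ with $\xi^2d/\log d\to\infty$. For part (b), require also that $\xi^2d/\log\log n\to\infty$. A vertex is *poor* if it has fewer than $d/100$ odd neighbours. It is *bad* if it is poor or its degree differs from $d$ by more than $\xi d$.

Let $S\subseteq X$ with $|X|\le4\log n$. Conditionally on all pairs inside $X$ and all pairs meeting $X\setminus S$, we claim that
$$\Pr(\text{all vertices of }S\text{ are poor})\le e^{-0.4d|S|}.\tag{2}$$
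Indeed, $|N(S)\setminus X|$ is binomial with mean $(1+o(1))d|S|$, and exceeds $n/3$ with probability at most $e^{-n}$. By (P), outside this event the number of odd vertices in $N(S)\setminus X$ dominates a binomial variable of mean $\mu=(1/2-o(1))d|S|$. The lower-tail bound $e^{-\mu}(e\mu/a)^a$ with $a=d|S|/100$ gives (2).

**The exceptional set.** Call a subgraph *heavy* if at least a quarter of its vertices are bad. Fix a tree or connected unicyclic graph on $t\le3\log n$ vertices, and condition on its presence in $G$.

If it is heavy, then some $\lceil t/12\rceil$ of its vertices are all poor, all of too large degree, or all of too small degree. Apply (2) in the first case, and Chernoff's bound to their degree sum in the other two. The conditional probability of being heavy is thus at most $3\cdot2^te^{-c\xi^2dt}$, for an absolute constant $c>0$. The same holds if we also condition on the neighbourhood of one vertex outside the subgraph.

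Put $\lambda=e^{-c\xi^2d/2}=d^{-\omega(1)}$. By Cayley's formula, for $t\le3\log n$:

- the expected number of heavy $t$-vertex trees is at most $n\lambda^t$;
- the expected number of heavy connected unicyclic $t$-vertex subgraphs is at most $\lambda^t$;
- given $N(v)$, the expected number of heavy $t$-vertex trees in $G-v$ through a given vertex is at most $\lambda^t$.

Start with the edgeless graph on the bad vertices, and add *ears* for as long as possible. An ear is a path or cycle of $G$ with at most four edges, all new. A path must meet the current graph exactly in its ends, and a cycle in exactly one vertex.

As long as all components are trees, a component with $b$ bad vertices has at most $4b-3$ vertices, by induction. So the first component to contain a cycle, or to exceed $\log n$ vertices, would be heavy and have at most $2\log n+3$ vertices. By the estimates above, whp neither occurs.

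Let $B$ be the final vertex set, $V=[n]\setminus B$ and $Z=N(B)\setminus B$. Then $G[B]$ is a forest with heavy components. Since no ear remains:

> **(E)** Every vertex of $V$ has at most one neighbour in $B$ and at most one in $Z$.

For a component $K$ of $G[B]$, let $w_K=\sum_{v\in K}\deg_G(v)$. By Markov's inequality, whp $\sum_K|K|^7\le n\sqrt\lambda$ and $\sum_v\deg_G(v)^8\le nd^9$. Hence $|B|=o(n)$, and by Hölder and Cauchy–Schwarz,
$$\sum_Kw_K^4\le\sum_K|K|^3\sum_{v\in K}\deg_G(v)^4\le\Big(\sum_K|K|^7\Big)^{1/2}\Big(\sum_v\deg_G(v)^8\Big)^{1/2}=o(n).\tag{3}$$

**A special vertex.** Let $Y\sim\mathrm{Bin}(n-1,p)$. Since $d=O(\log n)$, we can fix $\varepsilon\in(0,1/2)$ such that $y_0=\lceil(1+3\varepsilon)d\rceil$ satisfies $n\Pr(Y=y_0)\ge\log n$. Call a vertex *special* if it has degree at least $y_0$, is not poor, and is an isolated vertex of $G[B]$.

Let $v$ have degree at least $y_0$, so that $v$ is bad. If $v$ is not isolated in $G[B]$, consider the first ear at $v$. It shows that a neighbour of $v$ lies in a heavy tree of $G-v$ with at most $\log n+3$ vertices. Given $N(v)$ of size $y\in[y_0,\log^2n]$, the probability that such a tree exists or that $v$ is poor is at most
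$$2y\lambda+e^{-\Omega(d)}.\tag{4}$$
For $y=y_0$ this is $o(1)$. So by Markov's inequality and the second moment fact, whp a special vertex $v^*$ exists.

Under the hypothesis of (b), we can take $v^*$ to have maximum degree. To see this, let $x\ge y_0$ be the largest integer with $n\Pr(Y\ge x)\ge\log n$. Whp $x\le\Delta\le\log^2n$. Comparing consecutive binomial probabilities gives $n\Pr(Y\ge x)\le\log^3n$. The bound (4) is now $(\log n)^{-\omega(1)}$, so whp every vertex of degree at least $x$ is special.

**Joins.** Let $B'=B\setminus\{v^*\}$. For a join $J$, let $J^\circ$ be the set of its edges avoiding $B'$. Call $J$ *tame* if $J^\circ$ is a matching.

Let $J$ be any join, and let $T'$ be the set of vertices of odd degree in $J^\circ$. It has even size and contains every odd vertex outside $B'\cup N(B')$. By (E), every vertex of $V\cup\{v^*\}$ has at least $d/100-2$ neighbours in $T'$. By Lemma 7, $G[T']$ has a perfect matching. Replacing $J^\circ$ by this matching gives a tame join $J^*$ with
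$$d_{J^*}(v)=d_J(v)-2\lfloor d_{J^\circ}(v)/2\rfloor,\qquad|J^*|=|J|-\sum_v\lfloor d_{J^\circ}(v)/2\rfloor.$$
This has three consequences.

- We have $\varphi(J^*)\le\varphi(J)$, so $\min\varphi$ is attained by a tame join.
- We have $\tau(G)\le|J^*|\le\operatorname{odd}(G)/2+O(\sum_Kw_K)=\operatorname{odd}(G)/2+o(n)$.
- If $v^*$ has maximum degree, then (1) gives $\varphi(J)\ge|J^*|+\lfloor\Delta/2\rfloor\ge\tau(G)+\lfloor\Delta/2\rfloor$.

Parts (a) and (b) therefore follow from the next claim.

**Claim.** *For every tame join $J$, the graph $H=G-J$ decomposes into $k=\Delta(H)/2$ cycles.*

The graph $\Gamma=H[V]$ is $d$-uniform, and $Z$ is negligible. The vertex $v^*$ shows that $2k\ge y_0-1\ge(1+\varepsilon)\Delta(H[V])$.

The edges of $H$ meeting a component $K$ of $G[B]$ form a forest, with even degrees in $K$ and with its leaves in $V$. By (E), these forests are vertex-disjoint. Root each tree at a leaf and proceed away from the root. At each vertex of $K$, pair up its edges and give the pairs distinct colours, with the pair containing the parent edge inheriting that edge's colour. We need only colours up to $\min\{k,w_K\}$.

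The colour classes are $B$-forests $Q_1,\dots,Q_k$ with disjoint sets of ends $Z_i\subseteq Z$. By (3),
$$|Z_i|\le\sum_{K:\,w_K\ge i}w_K=o(n)/i^3.$$

Let $k'=\min\{k,\lceil d\rceil\}$. By Lemma 4, $V\setminus Z$ is a workspace in $\Gamma$. In a single run of Lemma 5, close each nonempty $Q_i$ with $i>k'$ into a cycle. The total cost is $\sum_iO(\sqrt{n|Z_i|})=o(n)$, so this is possible. Deleting these cycles lowers each degree in $V$ by at most 2. Theorem 2 decomposes the rest into at most $k'$ cycles. This gives at most $k$ cycles in total, and the maximum degree forces at least $k$. The Claim follows.

**Part (c).** Call an odd vertex *lonely* if it has no odd neighbour. Fix a set $S$ of $j\in\{1,2\}$ vertices. The event $|N(S)|>d^2$ has probability $e^{-\omega(d)}$. Outside it, by (P), the conditional probability that all of $N(S)\setminus S$ is even is $(1+o(1))2^{-|N(S)\setminus S|}$. Write the indicator that $v$ is odd as $(1-(-1)^{\deg v})/2$. Then the probability that all vertices of $S$ are lonely is
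$$(1+o(1))\,2^{-j}\sum_{\sigma\in\{\pm1\}^j}\Big(\prod_i\sigma_i\Big)\Big(1-jp+\frac p2\sum_i\sigma_i+O(p^2)\Big)^{n-j}=(1+o(1))\Big(\frac{e^{-d/2}}2\Big)^j.$$

If $d-2\log n\to-\infty$, Chebyshev's inequality gives a lonely vertex whp. Then no join is a matching.

If $d-2\log n\to\infty$, whp there is no lonely vertex. By (2), the expected number of pairs of poor vertices within distance 4 is $O(nd^4e^{-0.8d})=o(1)$. Match each poor odd vertex to an odd neighbour. These edges are disjoint, and every remaining vertex has at most two neighbours among their ends. Lemma 7 matches the remaining odd vertices. The resulting matching is a tame join, so the Claim proves (c).

### 5.2. The range $d/\log n\to\infty$, $p\to0$

By (1), it suffices to decompose $G$ into a matching and at most $\lfloor\Delta/2\rfloor$ cycles. We use the following theorem of Krivelevich and Samotij [17] and Knox, Kühn and Osthus [15]:

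> If $\log n/n\le p'\le1/2$, then whp $G'\sim G(n,p')$ has $\lfloor\delta(G')/2\rfloor$ edge-disjoint Hamilton cycles.

Put $D=\sqrt{2d\log n}$, so that $\log n\ll D\ll d$. Split $G$ randomly into $G_1\sim G(n,D/n)$ and $G_0\sim G(n,p-D/n)$. For fixed $c>0$, a vertex has degree at least $d+cD$ with probability $n^{-c^2+o(1)}$. Let $B$ be the set of vertices of degree at least $d+0.99D$, and let $V=[n]\setminus B$. Whp
$$d+0.995D\le\Delta\le d+2D,\qquad\delta(G_0)\ge d-3D,\qquad|B|\le n^{0.03}.$$

Also, whp $G_1$ is $D$-uniform and has all codegrees at most $\log^2n$. By (P), whp every vertex has at least $D/100$ neighbours in $G_1$ that are odd in $G$. So by Lemma 7, $G_1$ contains a perfect matching $M$ on the odd vertices.

Delete from $G$ the matching $M$ and $h=\lfloor\delta(G_0)/2\rfloor$ edge-disjoint Hamilton cycles of $G_0$. Call the resulting even graph $H$, and put $k=\lfloor\Delta/2\rfloor-h$. Then
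$$\Delta(H)=2k\le5D+2,\qquad\Delta(H[V])\le2k+1-0.005D.$$
We apply Theorem 2 with $\varepsilon=10^{-4}$ and $\Gamma=G_1[V]-M$. It remains to check that $\Gamma$ is $D$-uniform and to construct the $B$-forests.

*Suppose $d\le n^{1/5}$.* The expected number of ears of the edgeless graph on $B$ is $O(nd^4n^{-1.96}+d^4n^{-0.98})=o(1)$. So whp $B$ is independent and (E) holds. Pair up the edges of $H$ at each vertex of $B$, and give these pairs distinct indices in $[k]$. All remaining hypotheses follow from (E).

*Suppose $d>n^{1/5}$.* Now $|B|\log^2n=o(D)$. Hence $\Gamma$ is $D$-uniform, and by the codegree bound $N_{G_1}(B)\cap V$ is negligible. Also, each $b\in B$ has $(1-o(1))D$ *private* edges. These are edges of $G_1-M$ to vertices of $V$ that have no other $G_1$-neighbour in $B$.

Properly edge-colour $H[B]$ with the last $|B|$ colours of $[k]$. For each $b\in B$, select $\deg_H(b)/2\ge D/3$ colours, including the first $\lfloor\varepsilon k\rfloor$ and the last $|B|$. Create two slots at $b$ for each selected colour. The edges of $H[B]$ occupy slots of their colours. Fill the slots of the first $\lfloor\varepsilon k\rfloor$ colours with private edges.

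Now treat the vertices $b\in B$ in turn. Match the remaining edges at $b$ to its equally many remaining slots, so that no vertex of $V$ sees a colour twice. There are at least $D/2$ edges to match. Each edge conflicts with at most $2|B|$ slots, and each slot with at most $2|B|$ edges. So Hall's theorem gives the matching.

Each colour class is a $B$-forest with at most $2|B|$ ends, and each vertex is an end of at most $|B|$ of these forests. This gives hypothesis 1. The choice of private edges gives hypothesis 2.

In both cases, $H$ decomposes into at most $k$ cycles, as required.

### 5.3. The range $p\to c>0$

Here we use [12, Theorem 1.4]:

> For every $c'\in(0,1)$ there are $\varepsilon,\eta>0$ such that the following holds for large $n$. Let $H$ be an Eulerian graph on $n$ vertices with $\Delta(H)-\delta(H)\le\eta n$. Suppose that $e(X,Y)\ge(c'-\varepsilon)|X||Y|$ for all disjoint $X,Y$ of size at least $\varepsilon n$. Then $H$ decomposes into $\Delta(H)/2$ cycles.

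Let $J$ be a minimum join. The $J$-neighbours of any vertex are independent in $G$, since otherwise the symmetric difference of $J$ with a triangle would be a smaller join. So whp $\Delta(J)=O(\log n)$. By Chernoff's bound, the quoted theorem applies to $G-J$ with $c'=c/2$. Thus $f(G)\le\varphi(J)\le\tau(G)+\lfloor\Delta/2\rfloor$.

If the odd vertices have a perfect matching, then this decomposition and (1) prove all assertions. When $n(1-p)\to\infty$, apply (P) to $\lfloor d/3\rfloor$ neighbours of each vertex. Whp no vertex has fewer than $d/100$ odd neighbours, and Lemma 7 gives the matching.

Finally, suppose $n(1-p)=O(1)$. Whp the complement of $G$ has maximum degree at most $\log n$, and $G$ has $\Omega(n)$ vertices of degree $n-1$. If $\operatorname{odd}(G)\ge3\log n$, Dirac's theorem gives the matching.

Otherwise $\tau(G)\le\operatorname{odd}(G)<3\log n$, because $G$ has diameter at most 2, and $n-1$ is even. For any join $J$, let $2j$ be the least $J$-degree of a vertex of degree $n-1$. By (1), $\varphi(J)\ge|J|-j+\Delta/2$. If $j=0$, this is at least $\tau(G)+\Delta/2$. If $j\ge1$, then $|J|=\Omega(nj)$ and the same bound holds. This proves (a) and (b), and completes the proof of Theorem 1. ∎

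## References

1. N. Alon, The linear arboricity of graphs, *Israel J. Math.* 62 (1988).
2. N. Alon and J. Spencer, *The Probabilistic Method*, Wiley.
3. B. Bollobás, *Random Graphs*, 2nd ed., Cambridge University Press, 2001.
4. D. Conlon, J. Fox and B. Sudakov, Cycle packing, arXiv:1310.0632.
5. N. Draganić, S. Glock, D. Munhá Correia and B. Sudakov, Optimal Hamilton covers and linear arboricity for random graphs, arXiv:2310.11580.
6. N. Draganić, J. Kim, H. Lee, D. Munhá Correia, M. Pavez-Signé and B. Sudakov, Hamilton cycles in pseudorandom graphs: resilience and approximate decompositions, arXiv:2507.22807.
7. N. Draganić and M. Krivelevich, Efficient Hamilton covers and linear arboricity of random graphs, arXiv:2607.14881.
8. N. Draganić, M. Krivelevich and R. Nenadov, Rolling backwards can move you forward: on embedding problems in sparse expanders, *Trans. Amer. Math. Soc.* 375 (2022).
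9. A. Ferber, J. Fox and V. Jain, Towards the linear arboricity conjecture, *J. Combin. Theory Ser. B* 142 (2020).
10. J. Friedman and N. Pippenger, Expanding graphs contain all small trees, *Combinatorica* 7 (1987).
11. F. Galvin, The list chromatic index of a bipartite multigraph, *J. Combin. Theory Ser. B* 63 (1995).
12. S. Glock, D. Kühn and D. Osthus, Optimal path and cycle decompositions of dense quasirandom graphs, arXiv:1503.00494.
13. D. Hefetz, D. Kühn, J. Lapinskas and D. Osthus, Optimal covers with Hamilton cycles in random graphs, arXiv:1203.3868.
14. J. Kim, A proof of the Erdős–Gallai cycle decomposition conjecture, arXiv:2610.07840.
15. F. Knox, D. Kühn and D. Osthus, Edge-disjoint Hamilton cycles in random graphs, arXiv:1104.4412.
16. D. Korándi, M. Krivelevich and B. Sudakov, Decomposing random graphs into few cycles and edges, arXiv:1404.3306.
17. M. Krivelevich and W. Samotij, Optimal packings of Hamilton cycles in sparse random graphs, *SIAM J. Discrete Math.* 26 (2012).
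18. D. Kühn and D. Osthus, Hamilton decompositions of regular expanders: a proof of Kelly's conjecture for large tournaments, *Adv. Math.* 237 (2013).
19. J. Lin and H. Yang, Optimal path decompositions of sparse random graphs, arXiv:2610.37173.
20. R. Montgomery, Spanning trees in random graphs, *Adv. Math.* 356 (2019).
21. OpenAI, A linear cycle-and-edge decomposition of every graph, preprint, 2026, github.com/openai/math.
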